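\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bf,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Clm}[Thm]{Claim}

\newcommand{\gpr}{\gamma_{\rm pr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\red}[2]{\langle #1\,;\,#2\rangle}

\title{Paired domination in graphs with minimum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\it paired dominating set} of a graph $G$ is a dominating set that induces a subgraph with a perfect matching. The least size of such a set is the {\it paired domination number} $\gpr(G)$. Strengthening a conjecture of Chen, Sun, and Xing (2007), Goddard and Henning (2009) conjectured that $\gpr(G)\le \frac47|V(G)|$ for every connected graph $G$ with minimum degree at least three, except the Petersen graph. We prove this conjecture.
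\end{abstract}

\section{Introduction}

All graphs are finite and simple unless stated otherwise. A set $S\subseteq V(G)$ {\it dominates} the vertices in $S$ and their neighbors. It is a {\it paired dominating set} of $G$ if it dominates every vertex and $G[S]$ has a perfect matching. When $G$ has no isolated vertex, the minimum size of a paired dominating set is denoted by $\gpr(G)$. This parameter is due to Haynes and Slater \cite{HS}.

A connected graph with $n\ge6$ vertices and minimum degree at least two satisfies $\gpr(G)\le\frac23n$ \cite{HS,HuS}. For cubic graphs, Chen, Sun, and Xing \cite{CSX} lowered the coefficient to $\frac35$, and Goddard and Henning settled the case of equality.

\begin{Thm}[\cite{CSX,GH}]\label{thm:GH}
A connected cubic graph $G$ satisfies $\gpr(G)\le\frac35|V(G)|$, with equality if and only if $G$ is the Petersen graph.
\end{Thm}

Chen, Sun, and Xing conjectured that $\gpr(G)\le\frac47n$ for connected graphs with $n\ge11$ vertices and minimum degree at least three. Goddard and Henning proposed the following stronger form.

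\begin{Conj}[\cite{GH}]\label{conj}
If $G$ is a connected graph with $\delta(G)\ge3$ other than the Petersen graph, then $\gpr(G)\le\frac47|V(G)|$.
\end{Conj}

The coefficient $\frac47$ cannot be lowered, even for large graphs. Let $J$ be obtained from a $5$-cycle by replacing each of two nonadjacent vertices with a pair of adjacent twins. Take $k\ge3$ copies of $J$, and join a new vertex to one twin in each copy. The other six vertices of a copy occupy all five positions of the $5$-cycle, and the ends of one edge dominate at most four of these positions. No edge meets two copies. Hence this graph has $n=7k+1$ vertices and paired domination number at least $4k=\frac47(n-1)$.

Conjecture~\ref{conj} is known for $k$-regular graphs with $k\ge4$ \cite{LWW}, for claw-free graphs \cite{LWWW}, and for cubic graphs \cite{K,SL}. Without such restrictions, the best bounds so far were those of Henning, Pil\'sniak, and Tumidajewicz and of Bujt\'as and Henning.

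\begin{Thm}[\cite{HPT}]
If $\delta(G)\ge3$, then $\gpr(G)\le\frac{19037}{30000}|V(G)|$.
\end{Thm}

\begin{Thm}[\cite{BH}]
If $\delta(G)\ge4$, then $\gpr(G)\le\frac{10}{17}|V(G)|$.
\end{Thm}

We obtain Conjecture~\ref{conj} from an inequality that allows vertices of every positive degree. Write $n_i(G)$ and $n_{3^+}(G)$ for the numbers of vertices of degree $i$ and of degree at least three. Call a component {\it bad} if it is the Petersen graph, and let $b(G)$ count the bad components.

\begin{Thm}\label{thm:main}
Every graph $G$ without isolated vertices satisfies
\[7\gpr(G)\le 10n_1(G)+6n_2(G)+4n_{3^+}(G)+2b(G).\]
\end{Thm}

The case $\delta(G)\ge3$ gives our main result.

\begin{Thm}\label{thm:conj}
Conjecture~\ref{conj} holds.
\end{Thm}

The conjecture of Chen, Sun, and Xing follows, as does the $\frac47$-conjecture for minimum degree four posed in \cite{BH}. It also follows that the supremum of $\gpr(G)/|V(G)|$ over graphs with $\delta(G)\ge3$ is $\frac35$; this constant is listed as unknown in \cite{BH}.

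The method is adapted from the proof by Choi and Park \cite{CP} of the $\frac13$-bound for $2$-limited broadcast domination in cubic graphs. They weight vertices by degree and add a correction for a few bad components. They then combine local deletions in a minimal counterexample with a divisibility argument on the removal of one edge. Degree weights appear earlier in \cite{DHMS}. We also use marked vertices as in Dorbec and Henning \cite{DH}, and our last step contracts a perfect matching as in Lu and Wu \cite{LW}. The new difficulty is that degrees are unbounded. We deal with it by using two weight functions. In the finer one, the correction counts certain components of the subgraph induced by the vertices of degree at most three, and divisibility then excludes vertices of larger degree.

Section~\ref{sec:weight} introduces the two weight functions, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

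We end the introduction with some terminology. The degree of $v$ is $d(v)$. A vertex is {\it heavy} if its degree is at least four, and {\it light} otherwise. A {\it diamond} is the graph $K_4-e$. A {\it marked graph} is a graph in which some vertices, called {\it marks}, are distinguished. For $k\le3$, a {\it $k$-vertex} is an {\it unmarked} vertex of degree $k$, and a {\it $k$-neighbor} is a neighbor that is a $k$-vertex. An ordinary graph is regarded as having no marks. In a marked graph, a Petersen component counts as bad only if it contains no mark.

\section{The weight functions of a marked graph}\label{sec:weight}

A {\it cover} of a marked graph $G$ is a set $F$ of edges and single vertices whose vertex set $V(F)$ dominates all unmarked vertices. Let $\tau(G)$ be the minimum size of a cover. This number is additive over components, and it does not decrease when an edge is deleted or a mark is unmarked. The next fact is the known equivalence of paired domination and edge--vertex domination (see \cite{LW} for its history).

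\begin{Fact}\label{fact:tau}
If $G$ has no marks and no isolated vertices, then $\gpr(G)=2\tau(G)$.
\end{Fact}

\begin{proof}
A perfect matching of a paired dominating set is a cover. Conversely, among the minimum covers that consist of edges, take $F$ with $|V(F)|$ largest. Suppose that $uv,uv'\in F$ with $v\ne v'$. If $v$ has a neighbor $x\notin V(F)$, then replacing $uv$ by $vx$ enlarges $V(F)$. Otherwise $F\setminus\{uv\}$ is a cover. So $F$ is a matching, and $V(F)$ is a paired dominating set.
\end{proof}

Let $F$ be a set of edges, possibly empty, and let $Z$ be a set of vertices whose unmarked members are dominated by $V(F)$. The {\it reduction} $\red{F}{Z}$ deletes the set $X=V(F)\cup Z$ and marks every remaining neighbor of $V(F)$. We omit braces in this notation. The vertices of $V(F)$ are {\it selected}, and a remaining vertex with a neighbor in $X$ is {\it touched}. If the reduction turns $G$ into $G'$, then
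\begin{equation}\label{eq:red}
\tau(G)\le\tau(G')+|F|.
\end{equation}

We assign two weights to each vertex $v$ of $G$.
\[
\begin{array}{c|cccc}
 v& 0\text{-vertex} & 1\text{-vertex} & 2\text{-vertex} & \text{mark, or } d(v)\ge3\\ \hline
w_G(v) & 7&5&3&2\\
\omega_G(v) & 35&25&14&10
\end{array}
\]
Put $w(G)=\sum_v w_G(v)$. By Fact~\ref{fact:tau}, Theorem~\ref{thm:main} is a special case of the following.

\begin{Thm}\label{thm:w}
Every marked graph $G$ satisfies $7\tau(G)\le w(G)+b(G)$.
\end{Thm}

Let $\cG$ be the class of marked graphs in which no two heavy vertices are adjacent and no subgraph is a diamond or the Petersen graph. This class is closed under taking subgraphs and changing the marks.

\begin{Lem}\label{lem:class}
A counterexample $G$ to Theorem~\ref{thm:w} with $|V(G)|+|E(G)|$ minimum belongs to $\cG$.
\end{Lem}

\begin{proof}
The graph $G$ is connected. By \eqref{eq:red}, no reduction $\red{F}{Z}$ lowers $w$ by at least $7|F|$ and leaves no bad component. A reduction leaves no bad component if it marks all touched vertices.

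Let $P$ be the Petersen graph and $y\in V(P)$. The vertices at distance two from $y$ induce a cycle $c_0c_1\cdots c_5$, and each neighbor of $y$ is adjacent to two opposite vertices of this cycle. Hence $\{c_0,c_1,c_2,c_3\}$ dominates $P-y$. It follows that $\tau(P)\le3$, and that two edges suffice if $y$ is marked or the edge $yc_0$ is added. So $G$ is not $P$ or $P$ plus an edge, whatever its marks are.

Suppose that an edge $e$ joins two heavy vertices. Then $w(G-e)=w(G)$, so $G-e$ has a bad component $P$. Write $e=yr$ with $y\in V(P)$ and $r\notin V(P)$. The reduction $\red{yr,c_0c_1,c_2c_3}{V(P)}$ lowers $w$ by at least $22$ and marks all touched vertices, a contradiction. Thus the heavy vertices are independent.

Suppose that $G$ has a Petersen subgraph $P$, and let $Y$ be the set of heavy vertices in $P$. Then $Y$ is nonempty and independent, and its members are exactly the vertices of $P$ with a neighbor outside $P$. Take $y\in Y$ with an outside neighbor $r$. If $|Y|\le3$, then two opposite edges $e_1,e_2$ of the cycle $c_0\cdots c_5$ together contain $Y\setminus\{y\}$, and we use $\red{yr,e_1,e_2}{V(P)}$. Otherwise we may write $Y=\{y,c_0,c_2,c_4\}$. The outside neighbors of $Y$ are light, so they are not all the same vertex. After renaming, $y$ and $c_0$ have distinct outside neighbors $r$ and $r_0$, and we use $\red{yr,c_0r_0,c_2c_3}{V(P)\setminus\{c_4\}}$. In both cases eleven vertices are deleted and all touched vertices are marked, a contradiction.

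Finally, suppose that $x_1,x_2,y_1,y_2$ form a diamond with all edges except possibly $y_1y_2$. If $y_1$ and $y_2$ are heavy, then $x_1$ and $x_2$ are light. For a neighbor $r$ of $y_1$ outside the diamond, $\red{y_1r}{x_1,x_2}$ deletes weight at least $8$. Only $y_2$ can gain weight, and it gains at most $1$, a contradiction. So we may assume that $x_2$ and $y_2$ are light. If $y_2$ has a $1$- or $2$-neighbor outside the diamond, then $\red{x_1y_2}{x_2}$ lowers $w$ by at least $6+1$. If not, then $\red{x_1y_1}{x_2,y_2}$ lowers $w$ by at least $8-1$. Both are impossible.
\end{proof}

On $\cG$ the weight of most $2$-vertices can be lowered. A {\it trap} is a path $ata'$ in which the {\it center} $t$ is a $2$-vertex, each of the {\it ends} $a,a'$ is a light mark or a $3$-vertex, and all neighbors of $a$ and $a'$ outside the path are heavy. The ends may be adjacent. A trap is {\it marked} if it contains a mark. Each trap spans a component of the subgraph induced by the light vertices, so different traps are disjoint. An unmarked end has a heavy neighbor. Hence, if a trap spans a component of $G$, then both of its ends are marks. Define
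\[\omega(G)=\sum_{v\in V(G)}\omega_G(v)+(\text{the number of traps of }G).\]
Each trap has its own $2$-vertex, so $\omega(G)\le5w(G)$. By Lemma~\ref{lem:class}, Theorem~\ref{thm:w} therefore follows from the next theorem.

\begin{Thm}\label{thm:omega}
Every $G\in\cG$ satisfies $35\tau(G)\le\omega(G)$.
\end{Thm}

We now describe the effect of a reduction on $\omega$. Let $H\in\cG$, and let $\red{F}{Z}$ delete $X$ and produce $H'$. The {\it gain} of the reduction is $\omega(H)-\omega(H')-35|F|$. A trap of $H'$ is {\it new} if it is not a trap of $H$.

Call a touched vertex {\it idle} if it has weight $10$ in $H$ and all its neighbors in $X$ are heavy and selected. Every new trap contains a touched vertex that is not idle. Indeed, an idle vertex in a trap of $H'$ is an end, is light in $H$, and has lost only heavy neighbors. We assign each new trap to one such touched vertex. The {\it charge} of a touched vertex $y$ is $\omega_{H'}(y)-\omega_H(y)$, plus $1$ if a trap is assigned to $y$. Writing $\omega_H(X)=\sum_{x\in X}\omega_H(x)$, we have
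\begin{equation}\label{eq:gain}
\text{gain}\ \ge\ \omega_H(X)-35|F|-(\text{total charge}),
\end{equation}
and $1$ may be added on the right for each trap of $H$ inside $X$.

A {\it hinge} is a $3$-vertex $y$ with two $3$-neighbors $a,a'$ such that all neighbors of $a$ and $a'$ outside $\{a,y,a'\}$ are heavy.

\begin{Fact}\label{fact:charge}
Let $y$ be a touched vertex.
\begin{itemize}
\item[\rm(i)] If $y$ is marked in $H'$, then its charge is at most $1$. The charge is at most $-3$ if, in addition, $y$ is a $1$- or $2$-vertex of $H$. It is at most $0$ if all neighbors of $y$ in $X$ are heavy and selected.
\item[\rm(ii)] If $y$ has one neighbor in $X$, then its charge is $0$ if $y$ is heavy in $H$, at most $5$ if $\omega_H(y)=10$, and at most $11$ if $y$ is a $2$-vertex of $H$. A heavy vertex with two neighbors in $X$ has charge at most $5$.
\item[\rm(iii)] The center of a new unmarked trap is touched. It is a hinge of $H$ or a heavy vertex of $H$ with at least two neighbors in $X$.
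\item[\rm(iv)] A hinge of $H'$ is a hinge of $H$ or a touched heavy vertex of $H$.
\end{itemize}
\end{Fact}

\begin{proof}
A heavy vertex of $H$ has only light neighbors, so it can lie in a trap of $H'$ only if its degree drops to at most two. With this observation, (i) and (ii) are read off from the weights. For (iii) and (iv), a $3$-vertex of $H'$ with a heavy neighbor is light in $H$, and hence untouched. This applies to the vertices $a,a'$ of an unmarked trap or of a hinge.
\end{proof}

We apply \eqref{eq:gain} and Fact~\ref{fact:charge}(i),(ii) without further mention. In particular, a light selected vertex accounts for a charge of at most $1$ at each remaining neighbor, while a heavy selected vertex accounts for none.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove Theorem~\ref{thm:omega}. Put $s(H)=\omega(H)-35\tau(H)$, and suppose that some $G\in\cG$ has $s(G)<0$. Choose $G$ with fewest vertices, then with fewest edges, and then with fewest marks. Since $s$ is additive over components, $G$ is connected.

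Throughout, $H$ denotes a member of $\cG$ with $|V(H)|\le|V(G)|$. If a reduction with $X\ne\emptyset$ turns $H$ into $H'$, then \eqref{eq:red} and the choice of $G$ give
\begin{equation}\label{eq:slack}
s(H)\ge s(H')+\text{gain}\qquad\text{and}\qquad s(H')\ge0.
\end{equation}
In particular, every such reduction of $G$ has negative gain.

\subsection{Marks and vertices of degree one}

This subsection shows that a $1$-vertex or a mark of small degree provides slack. Later we apply these bounds to graphs obtained by reducing $G$.

\begin{Lem}\label{lem:leaf}
Let $x$ be a $1$-vertex of $H$ whose neighbor $y$ has degree at least two. Then for some neighbor $q\ne x$ of $y$, the reduction $\red{yq}{x}$ has gain at least $8$.
\end{Lem}

\begin{proof}
For any choice of $q$ we have $\omega_H(X)\ge45$, and all touched vertices become marks. At most three of them have positive charge: one neighbor of $y$ and two neighbors of $q$. If $q$ can be chosen with a $2$-neighbor other than $y$, then that vertex has charge at most $-3$, so the total charge is at most $0$. Otherwise no remaining neighbor of $y$ is an end of a trap, and the total charge is at most $2$.
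\end{proof}

\begin{Lem}\label{lem:trap}
If $H$ has a marked trap that does not span a component, then $s(H)\ge9$.
\end{Lem}

\begin{proof}
We can write the trap as $ata'$, where $a$ is a mark and $a'$ has a heavy neighbor $h$. The reduction $\red{a'h}{a,t}$ deletes weight $44$ and one trap. Only a second heavy neighbor of $a'$ can have positive charge, and that charge is at most $1$.
\end{proof}

We call $H$ {\it tame} if it has no $0$-vertex, no $1$-vertex, and no marked trap. An {\it alternating hexagon} is a $6$-cycle whose vertices are alternately marks and $2$-vertices.

\begin{Lem}\label{lem:mark}
Let $H$ be tame, let $m$ be a mark of degree at most two, and let $j$ be the number of hinges adjacent to $m$.
\begin{itemize}
\item[\rm(i)] If $d(m)\le1$, then $s(H)\ge5$.
\item[\rm(ii)] Suppose that $m$ has no $2$-neighbor. Then either $s(H)\ge5$, or $m$ has two $3$-neighbors, $H-m$ is tame, and $s(H)\ge s(H-m)+2-j$.
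\item[\rm(iii)] Suppose that $m$ has a $2$-neighbor. Then $s(H)\ge2$. Moreover $s(H)\ge3$, unless a $3$-neighbor of $m$ is the center of a trap of $H-m$ or the component of $m$ is an alternating hexagon.
\end{itemize}
In every case, $s(H)\ge2-j\ge0$.
\end{Lem}

\begin{proof}
(i): If $m$ has no $2$-neighbor, then deleting $m$ gains at least $10-5$. Suppose that its neighbor $x$ is a $2$-vertex. The other neighbor of $x$ has degree at least two, since otherwise it would be a mark and would complete a marked trap. Deleting $m$ and applying Lemma~\ref{lem:leaf} to $x$ gives $s(H)\ge10-11+8$.

(ii): Deleting $m$ has nonnegative gain and creates no $0$- or $1$-vertex. Suppose first that $H-m$ has a marked trap $ata'$. By Lemma~\ref{lem:trap}, we may assume that it spans a component of $H-m$. Then $a$ and $a'$ are marks, and $m$ has a neighbor in the trap. If $t$ is the only such neighbor, then deleting $a$ and $a'$ from $H$ gains $20-15=5$. Otherwise we may assume that $m$ is adjacent to $a$, and we use $\red{am}{t,a'}$. If $m$ is adjacent to $t$, this deletes weight $40$ and touches nothing. If not, it deletes weight $44$ and has total charge at most $1$. In each case $s(H)\ge5$.

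Now suppose that $H-m$ is tame. By Fact~\ref{fact:charge}(iii), when $m$ is deleted, a neighbor has charge at most $5$ if it is a hinge, $4$ if it is another $3$-vertex, and $0$ otherwise. This proves (ii).

(iii): By (i), we may assume that every mark has degree at least two. Thus $\delta(H)\ge2$.

Suppose that $m$ has exactly one $2$-neighbor $x$, and let $y$ be the other neighbor of $x$. Then $y$ has degree at least two in $H-m$, since otherwise $m,x,y$ would form a triangle that is a marked trap. When $m$ is deleted, its second neighbor has charge at most $4$, except that the charge may be $5$ if this neighbor is a $3$-vertex that becomes the center of a trap. By Lemma~\ref{lem:leaf}, $s(H)\ge10-11-4+8=3$, or $s(H)\ge2$ in the exceptional case.

Suppose that $m$ has two $2$-neighbors $x,x'$. If they are adjacent, then their component is a triangle of weight $38$ with a cover of size one, so $s(H)\ge3$. Otherwise let $y$ and $y'$ be their other neighbors. If $y=y'$, then $\red{xy}{m,x'}$ gains at least $48-35-1$. If $yy'$ is an edge, then $\red{yy'}{m,x,x'}$ gains at least $58-35-2$. So assume that $y$ and $y'$ are distinct and nonadjacent.

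Delete $m$, with gain at least $-12$, and apply Lemma~\ref{lem:leaf} to $x$. Then $x'$ is still a $1$-vertex, and $y'$ has lost at most the edge to the chosen vertex $q$. If $y'$ still has degree at least two, a second application gives $s(H)\ge-12+8+8=4$. The same holds with $x$ and $x'$ exchanged. We are left with the case in which $y$ and $y'$ have degree two and a common neighbor $q$, so that $C:mxyqy'x'm$ is a $6$-cycle.

If $q$ has a neighbor $r$ outside $C$, then $\red{mx,qr}{x',y,y'}$ gains at least $78-70-3=5$. Otherwise $C$ is a component, and $\tau(C)\le2$. If at least two of $y,q,y'$ are unmarked, then $s(C)\ge76-70$. If $q$ and one of $y,y'$ are marked, then $\tau(C)=1$ and $s(C)\ge68-35$. In the remaining case, $C$ is an alternating hexagon and $s(C)\ge72-70$.
\end{proof}

\begin{Lem}\label{lem:unmarked}
The graph $G$ has no marks, and $\delta(G)\ge2$.
\end{Lem}

\begin{proof}
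The graphs $K_1$ and $K_2$ are not counterexamples, so by Lemma~\ref{lem:leaf}, $G$ has no $0$- or $1$-vertex. If a trap spans $G$, then $\omega(G)=35$ and $\tau(G)=1$. Hence $G$ is tame by Lemma~\ref{lem:trap}, and Lemma~\ref{lem:mark} excludes marks of degree at most two. Unmarking a mark of degree at least three preserves $\omega$ and does not decrease $\tau$, so such a mark would contradict the choice of $G$.
\end{proof}

\subsection{The neighborhood of a $2$-vertex}

Our goal in this subsection is to show that $\delta(G)\ge3$. We first exclude several configurations that could create traps.

\begin{Lem}\label{lem:triangle}
No $2$-vertex of $G$ lies on a triangle.
\end{Lem}

\begin{proof}
Let $t$ be a $2$-vertex with adjacent neighbors $u,u'$, where $d(u)\ge d(u')$. Then $u'$ is light. Since $s(K_3)=7$, we have $d(u)\ge3$. If $u'$ has a $2$-neighbor $x\ne t$, then $\red{uu'}{t,x}$ deletes weight $48$. The other neighbor of $x$ has charge at most $11$, and the remaining charge is at most $1$. Otherwise let $v$ be a neighbor of $u$ outside the triangle. Then $\red{uv}{t,u'}$ deletes weight at least $44$. A third neighbor of $u'$ has charge at most $5$, and the remaining charge is at most $2$. Both reductions have positive gain, a contradiction.
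\end{proof}

\begin{Lem}\label{lem:hinge}
The graph $G$ has no hinge.
\end{Lem}

\begin{proof}
Let $y$ be a hinge with neighbors $a,a'$ as in the definition, and let $q$ be its third neighbor. If $a$ and $a'$ have no common heavy neighbor, then $\red{yq}{a,a'}$ gains at least $40-35-2$. So they have a common heavy neighbor $h$. As $G$ has no diamond, $a$ and $a'$ are nonadjacent, and $q$ is adjacent to at most one of them. Let $h_1$ be the second heavy neighbor of $a$.

\medskip
\noindent(Case 1) Suppose that $q$ is a $2$-vertex. Let $G'$ be the result of $\red{ya}{a'}$. The charge of $q$ is at most $-3$, those of $h$ and $h_1$ are at most $1$, and any other touched vertex has charge $0$. So the gain is at least $-4$. The marks of $G'$ are $q$, which has degree one, and the nonadjacent vertices $h,h_1$, which have degree at least two. Hence no trap spans a component of $G'$. Also $G'$ has no $0$- or $1$-vertex. By Lemma~\ref{lem:trap} or Lemma~\ref{lem:mark}(i), $s(G')\ge5$, a contradiction.

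\medskip
\noindent(Case 2) Suppose that $d(q)\ge3$. The reduction $\red{ha}{a',y}$ deletes weight $40$. Only $q$ and $h_1$ can have positive charge, and the charge of $q$ is at most $5$. Suppose that $h_1\ne q$ and that $h_1$ lies in a new trap. At least two neighbors of $h_1$ remain, and they are light, so this trap is a triangle. By Lemma~\ref{lem:triangle}, its center is touched, and so its center is $q$. The total charge is therefore at most $5$ in all cases. The gain is nonnegative, a contradiction.
\end{proof}

\begin{Lem}\label{lem:far}
Any two $2$-vertices of $G$ are at distance at least four.
\end{Lem}

\begin{proof}
The graph $G$ is not a cycle, because $\tau(C_n)\le\lceil n/4\rceil$ and $35\lceil n/4\rceil\le14n$ for $n\ge3$. So if three $2$-vertices form a path, there is a path $ut_1t_2t_3$ with $d(u)\ge3$ and each $t_i$ a $2$-vertex. Then $\red{t_2t_3}{t_1}$ gains at least $42-35-5-1$, a contradiction.

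Suppose that $t_1$ and $t_2$ are adjacent $2$-vertices. By Lemma~\ref{lem:triangle}, they lie on a path $ut_1t_2u'$ with $d(u),d(u')\ge3$. Choose the notation so that $u'$ is heavy if either end is. Let $G'$ be the result of $\red{ut_1}{t_2}$, which deletes weight $38$. If $u'$ is heavy or adjacent to $u$, then the total charge is at most $2$. So $u$ and $u'$ are nonadjacent $3$-vertices. Let $z_1,z_2$ be the neighbors of $u$ other than $t_1$. If one of them is a $2$-vertex, then the total charge is at most $-3+1+5=3$. If both are heavy, then $\red{t_1t_2}{u}$ gains at least $2$. So we may assume that $z_1$ is a $3$-vertex and $d(z_2)\ge3$.

The gain of $\red{ut_1}{t_2}$ is now at least $-1-k$, where $k\le3$ is the number of new traps. A trap spanning a component of $G'$ would have ends $z_1,z_2$. These have degree at least two in $G'$, so they would be adjacent, and $G$ would contain a diamond. Thus if $G'$ has a marked trap, then $s(G')\ge9$ by Lemma~\ref{lem:trap}. Otherwise $G'$ is tame. By Lemma~\ref{lem:hinge} and Fact~\ref{fact:charge}(iii),(iv), we then have $k=0$ and $G'$ has no hinge. Lemma~\ref{lem:mark} applied to $z_1$ gives $s(G')\ge2$. Either way $s(G)\ge0$, a contradiction.

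Finally, suppose that $2$-vertices $t,t'$ are at distance two or three. All their neighbors have degree at least three. If they have two common neighbors and $u$ is one of them, then $\red{ut}{t'}$ gains at least $38-35-2$. Otherwise choose an edge $uv$ as follows. At distance two, $u$ is the common neighbor and $v$ is a third neighbor of $u$. At distance three, $tuvt'$ is a path. The reduction $\red{uv}{t,t'}$ deletes weight at least $48$. The remaining neighbors of $t$ and $t'$ are distinct and have charge at most $5$ each, and the rest of the charge is at most $2$. Again the gain is positive.
\end{proof}

\begin{Lem}\label{lem:no2}
The graph $G$ has no $2$-vertex.
\end{Lem}

\begin{proof}
Suppose that $t$ is a $2$-vertex with neighbors $u$ and $u'$. They are nonadjacent, and every vertex at distance one, two, or three from $t$ has degree at least three. For a neighbor $v\ne t$ of $u$, let $G_v$ be the result of $\red{uv}{t}$. This reduction deletes weight $34$ and leaves no $0$- or $1$-vertex.

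\begin{Clm}\label{clm:Gv}
Suppose that $u'$ is heavy, or $v$ is adjacent to $u'$, or $t$ lies on no $4$-cycle. Then $G_v$ is tame and has no new trap. It has no hinge, except possibly $u'$ when $u'$ is heavy in $G$.
\end{Clm}

\begin{proof}
Suppose that a trap $aca'$ spans a component of $G_v$. Its ends are marks, so each is adjacent to $u$ or $v$ and has degree at least three in $G$.

If $a$ and $a'$ are nonadjacent, then each has at least two neighbors in $\{t,u,v\}$. They are not both adjacent to $u$ and $v$, since $G$ has no diamond. So one of them is $u'$. Then $c$ is a $2$-vertex of $G$ at distance two from $t$, which is impossible.

If $a$ and $a'$ are adjacent, then $c=u'$ by Lemma~\ref{lem:triangle}. Hence $u'$ is light in $G$ and is not adjacent to $v$, so $t$ lies on no $4$-cycle. Thus $a$ and $a'$ are not adjacent to $u$. Both are therefore adjacent to $v$, which gives a diamond.

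So no trap spans a component of $G_v$. There are at most four new traps, as each is assigned to $u'$ or to a neighbor of a light selected vertex. The gain is thus at least $34-35-4-4=-9$. Hence $s(G_v)<9$, and by Lemma~\ref{lem:trap}, $G_v$ has no marked trap. The only touched vertex that can remain unmarked is $u'$, and then it has lost just one edge. The rest follows from Lemma~\ref{lem:hinge} and Fact~\ref{fact:charge}(iii),(iv).
\end{proof}

Under the hypothesis of the claim, the gain is at least $-1$ if $u'$ is heavy or adjacent to $v$, and at least $-5$ otherwise.

\medskip
\noindent(Case 1) Suppose that a neighbor of $t$, say $u'$, is heavy. Choose $v$ to be heavy if possible. If $u$ or $v$ is heavy, it has a light neighbor outside $\{t,u,v\}$. Otherwise the third neighbor of $u$ is light by the choice of $v$. So $G_v$ has a mark of degree at most two, and it has at most one hinge. Lemma~\ref{lem:mark} gives $s(G_v)\ge1$, a contradiction.

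\medskip
\noindent(Case 2) Suppose that $u$ and $u'$ are $3$-vertices with a common neighbor $v\ne t$. Then $u'$ is a mark of degree one in $G_v$. Lemma~\ref{lem:mark}(i) gives $s(G_v)\ge5$, a contradiction.

\medskip
\noindent(Case 3) Suppose that $u$ and $u'$ are $3$-vertices and $t$ lies on no $4$-cycle. If the four other neighbors of $u$ and $u'$ are all heavy, then $utu'$ is a trap. In that case $\red{tu}{u'}$ deletes weight $34$ and one trap with no charge, a contradiction. So we may assume that the neighbors of $u$ are $t,z,v$ with $z$ light. If $v$ is also light and one of $z,v$ has a heavy neighbor, we choose the names so that $z$ has one.

We have $s(G_v)<5$. In $G_v$, the vertex $z$ is a mark of degree at most two. It has no $2$-neighbor, since it is adjacent neither to $u'$ nor to a $2$-vertex of $G$. By Lemma~\ref{lem:mark}(ii), $z$ has two $3$-neighbors in $G_v$, the graph $H=G_v-z$ is tame, and
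\begin{equation}\label{eq:H}
s(H)\le s(G_v)-2<3.
\end{equation}
In particular, in $G$ the vertex $z$ is not adjacent to $v$ and has no heavy neighbor. By our choice of names, either $v$ is heavy or $v$ has no heavy neighbor. In both cases all neighbors of $v$ are light. The marks of $H$ are the neighbors of $v$ other than $u$. So there are at least two of them, and each has degree at most two. By Fact~\ref{fact:charge}(iv), $H$ has no hinge.

Suppose that some mark $m$ of $H$ has no $2$-neighbor. By Lemma~\ref{lem:mark}(ii) and \eqref{eq:H}, $m$ has two $3$-neighbors, $H-m$ is tame, and $s(H)\ge s(H-m)+2$. The graph $H-m$ has no hinge and still has a mark of degree at most two. Hence $s(H-m)\ge2$, contrary to \eqref{eq:H}. Thus every mark of $H$ has a $2$-neighbor.

Fix a mark $m$ of $H$. Suppose that a $3$-neighbor of $m$ is the center of a trap of $H-m$. As $H$ has no hinge, one end of this trap is a mark. That mark has no $2$-neighbor in $H$, a contradiction. By Lemma~\ref{lem:mark}(iii) and \eqref{eq:H}, the component $C$ of $m$ is an alternating hexagon. It contains three marks, so $v$ is heavy.

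The $2$-vertices of $H$ are $u'$, the two neighbors of $z$ in $G_v$, and $2$-vertices of $G$. The three $2$-vertices of $C$ are pairwise at distance two. By Lemma~\ref{lem:far}, at most one of them is $u'$ or a $2$-vertex of $G$, so two of them are adjacent to $z$. Let $m'$ be a mark of $C$ adjacent to the third. Then $\red{uz,vm'}{t,V(C)}$ is a reduction of $G$ that deletes weight at least $104$. Only $u'$ can have positive charge, and that charge is at most $5$. The gain is at least $104-70-5>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $n=|V(G)|$. By Lemmas~\ref{lem:unmarked} and~\ref{lem:no2}, $G$ has no marks and $\delta(G)\ge3$, so $\omega(G)=10n$. Thus $s(G)$ is a negative multiple of $5$, and
\begin{equation}\label{eq:five}
35\tau(G)\ge10n+5.
\end{equation}

Suppose that an edge $e$ has a heavy end. Its other end is a $3$-vertex and is not a hinge, so $G-e$ has no trap. By the choice of $G$, we get $35\tau(G)\le35\tau(G-e)\le10n+4$, contrary to \eqref{eq:five}. Hence $G$ is cubic.

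Now no subgraph of $G$ has a trap. Deleting any edge gives $35\tau(G)\le10n+8$, and so
\begin{equation}\label{eq:exact}
7\tau(G)=2n+1.
\end{equation}
If $e$ is a bridge, then each component $G_i$ of $G-e$ satisfies $35\tau(G_i)\le10|V(G_i)|+4$, that is, $7\tau(G_i)\le2|V(G_i)|$. This contradicts \eqref{eq:exact}. So $G$ is bridgeless, and by Petersen's theorem it has a perfect matching $M$.

Contract the edges of $M$. The result is a connected loopless $4$-regular multigraph $R$ on $N=n/2$ vertices. Suppose that a maximum matching of $R$ misses $k$ vertices. Each edge of this matching is an edge of $G$ whose ends dominate the two edges of $M$ that it joins. Adding the $k$ missed edges of $M$ gives a cover, so $\tau(G)\le(N+k)/2$.

By the Tutte--Berge formula (see \cite{LP}), there is a set $S\subseteq V(R)$ with $k=o(R-S)-|S|$, where $o$ counts odd components. Suppose that $S\ne\emptyset$. The number $e(C)$ of edges from an odd component $C$ of $R-S$ to $S$ is positive and even, and it equals $4$ if $|V(C)|=1$. Hence $1-\frac17|V(C)|\le\frac27e(C)$. Summing over the odd components gives
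\[o(R-S)-\tfrac17(N-|S|)\le\tfrac87|S|.\]
So $k\le N/7$ and $\tau(G)\le 4N/7=2n/7$, contrary to \eqref{eq:exact}.

Therefore $S=\emptyset$ and $k\le1$. By \eqref{eq:exact}, $4N+1\le\frac72(N+1)$, so $N\le5$. Since $7$ divides $4N+1$, we get $N=5$. Thus $n=10$ and $\gpr(G)=2\tau(G)=6$. By Theorem~\ref{thm:GH}, $G$ is the Petersen graph, which does not belong to $\cG$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:class}, a minimal counterexample $G$ to Theorem~\ref{thm:w} would belong to $\cG$. Theorem~\ref{thm:omega} would then give $35\tau(G)\le\omega(G)\le5w(G)$, a contradiction. So Theorem~\ref{thm:w} holds. For a graph with no marks and no isolated vertices, Fact~\ref{fact:tau} now yields
\[7\gpr(G)=14\tau(G)\le2w(G)+2b(G)=10n_1(G)+6n_2(G)+4n_{3^+}(G)+2b(G).\qedhere\]
\end{proof}

\end{document}
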